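\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
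\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Shintani invariants and cyclic products in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write the Shintani invariants of every totally real field as limits of explicit finite products of cyclotomic numbers. For fields with one complex place we do the same with values of Siegel functions. In degree $d$ the error at level $N$ is $O(N^{-d/(d-1)})$, and the case $d=2$ is Yalkinoglu's cyclic quantum dilogarithm formula. Explicit combinations of such products converge exponentially in $N$, in every degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fc$ be a strict ray class of a totally real field $K$. From derivatives of partial zeta functions at $s=0$, Shintani \cite{shintani} in degree two and Yamamoto \cite{yamamoto} in general obtained a positive number $X_\sigma(\fc)$ for each real embedding $\sigma$. A field with exactly one complex place has a similar invariant at that place. Stark's conjecture \cite{stark} predicts that these numbers are algebraic units. For real quadratic fields their algebraicity was proved by Radchenko and Wheeler \cite{rw}.

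Using Kopp's cocycle \cite{kopp}, Yalkinoglu \cite[Theorem~1.2]{Y} showed that for real quadratic $K$ the invariants are limits of normalized quotients $C_G(m,n;x,y)$ of the cyclic quantum dilogarithms
\[
 D_{m/n}(x,y)=\prod_{j=1}^{n-1}\bigl(1-\ee((j+x)\tfrac mn+y)\bigr)^{j/n},
 \qquad \ee(z)=\exp(2\pi iz),
\]
with error $O(n^{-2})$. He related this to an earlier formula of Sczech \cite{sczech}, and asked for a counterpart over complex cubic fields. We improve both the rate and the range of fields. We begin with the rate, in the setting of \cite{Y}.

\begin{theorem}\label{thm:quadratic}
Let $K$ be real quadratic, and let $G,x,y$ be attached to $\fc$ as in \cite[Theorem~1.2]{Y}. There is a constant $A$ such that, for either embedding $\sigma$ and all integers $N,J$ with $1\le J\le N/A$,
\[
 \Bigl|\log X_\sigma(\fc)-\sum_{j=0}^{J-1}w_j\log C_G(m_j,n_j;x,y)\Bigr|\le (AJ/N)^J .
\]
The reduced fractions $m_j/n_j$, with $n_j\asymp N$, and the weights $w_j\in\Q$ are given in Section~\ref{sec:order}.
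\end{theorem}

Fixed $J$ gives the error $O(N^{-J})$. The choice $J=\lfloor N/(3A)\rfloor$ gives an error exponentially small in $N$.

Now let $K$ have degree $d$, and let $\sigma:K\to k$ be an archimedean completion, $k=\R$ or $\C$. Put $e=[k:\R]$. We assume that
\begin{equation}\label{eq:hyp}
 \text{the other archimedean places are real, and their number $r$ is at least $1$.}
\end{equation}
This is the whole range in which the question arises. With two complex places every $\zeta_\ff'(0,\fc)$ of proper modulus vanishes. Over $\Q$ and imaginary quadratic fields the invariants are already finite products.

Put $\fo=\Z$ if $e=1$ and $\fo=\Z[i]$ if $e=2$. The fraction $m/n$ is replaced by an $\fo$-valued linear form $\lambda$ on an ideal of $K$, at a small projective distance $\delta(\lambda)$ from $\sigma$. Definition~\ref{def:C} attaches to $\lambda$ a positive algebraic number $C(\lambda)$, the \emph{cyclic product}. It consists of a bounded number of blocks
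\begin{equation}\label{eq:block}
 \prod_{0\ne\mu\in\fo/\Lambda}\fg(\mu,\Lambda)^{\nu(\mu)},
 \qquad [\fo:\Lambda]\asymp\|\lambda\|^e,\quad \nu(\mu)\in\Q .
\end{equation}
Here $\fg(\mu,n\Z)=|1-\ee(\mu/n)|$ if $e=1$, and $\fg$ is the squared modulus of a Siegel function if $e=2$. The exponents come from counting lattice points in simplices. The integer $I(\lambda)$ of \eqref{eq:I} measures the common divisors of finitely many values of $\lambda$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and let $\fc$ be any strict ray class of proper nonzero modulus. If $\delta(\lambda)$ is sufficiently small, then
\begin{equation}\label{eq:main}
 \log C(\lambda)=\log X_\sigma(\fc)+O\bigl(\delta(\lambda)+I(\lambda)^{d+1}\|\lambda\|^{-e-1}\bigr).
\end{equation}
The forms $\lambda_N$ constructed in Section~\ref{sec:main} satisfy $\|\lambda_N\|\asymp N$ and
\[
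 C(\lambda_N)=X_\sigma(\fc)\bigl(1+O(N^{-d/(d-1)})\bigr).
\]
\end{theorem}

For $d=2$ the cyclic product is exactly $C_G(m,n;x,y)$, and \eqref{eq:main} contains \cite[Theorem~1.2]{Y}; see Proposition~\ref{prop:quadratic}. Smoothing at an auxiliary prime $\fl$ of norm $\ell$ removes the second error term. This gives the rate of Theorem~\ref{thm:quadratic} in every degree.

\begin{theorem}\label{thm:order}
Under the same hypotheses, there is a residue class of forms modulo $\ell$ on which the smoothed cyclic products \eqref{eq:Cl}, which have integer exponents, satisfy
\[
 C_\fl(\lambda)=X_\sigma(\fc)^{\ell-1}\bigl(1+O(\delta(\lambda))\bigr)\qquad(\delta(\lambda)\to0).
\]
There is a constant $A$ such that, for all integers $N,J$ with $1\le J\le N/A$,
\[
 \Bigl|\log X_\sigma(\fc)-\frac1{\ell-1}\sum_{j\in\{0,\dots,J-1\}^{de}}w_j\log C_\fl(\lambda_{N,j})\Bigr|\le(AJ/N)^J .
\]
The forms $\lambda_{N,j}$, of norm $\asymp N$, and the weights $w_j\in\Q$ are given in Section~\ref{sec:order}.
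\end{theorem}

The content of these theorems lies in the explicit rules. The factors and exponents are computed from an ideal, its units and the embedding $\sigma$, without reference to any zeta value.

Several ingredients come from earlier work. We use the smoothing of Cassou-Nogu\`es \cite{cn}, Colmez's boundary convention as in \cite{cdg}, and the degree-theoretic view of signed fundamental domains \cite{df,espinoza}. The wedges of Section~\ref{sec:wedges} underlie the elliptic gamma functions of \cite{fhrz,bcg,morain}. Propositions~\ref{prop:smoothed} and~\ref{prop:value} are variants of the limit formulas of \cite{shintani,yamamoto,bcg}, and are related to a formula conjectured in \cite{morain}. They serve here as tools, and we prove them in the form needed. Barnes zeta functions with commensurable periods are evaluated by Fourier--Dedekind sums in \cite{bb}. Elliptic gamma values at dependent periods are studied in \cite{fv}.

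\subsection*{Outlook}
The exponent $d/(d-1)$ is optimal for $\delta(\lambda)$, by Remark~\ref{rem:optimal}. We claim no lower bound for the error of $C(\lambda)$ itself. Our formulas do not prove that $X_\sigma(\fc)$ is algebraic, and it would be interesting to know whether the Galois action on the finite products survives in the limit.

\subsection*{Outline}
Section~\ref{sec:wedges} expresses the invariant through a zeta function involving only the embedding $\sigma$. Section~\ref{sec:cyclic} evaluates this function when $\sigma$ is replaced by an integral form. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:quadratic} and~\ref{thm:order} in Section~\ref{sec:order}.

\section*{Notation and conventions}

\noindent\emph{Arithmetic.}
Write $V=K\otimes\R=k\times\R^r$ and $\xi=(\xi_0,\dots,\xi_r)$, with $\xi_j=\sigma_j(\xi)$ and $\sigma_0=\sigma$. Thus $d=r+e$. Put
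\[
 W=\ker\sigma=\R^r,\qquad Y=V\setminus W,\qquad Y^+=k^\times\times\R_{>0}^r .
\]
Let $0\ne\ff\subsetneq\mathcal O_K$ be the modulus, $\fa$ an integral ideal in $\fc$, and $L=\ff\fa^{-1}$. Then $1\notin L$. The group $U$ of totally positive units congruent to $1$ modulo $\ff$ is free abelian, with basis $u_1,\dots,u_r$.

\smallskip\noindent\emph{Shintani invariants.}
Put
\[
 Z(s)=\mathrm N(\fa)^{-s}\sum_{\xi\in((1+L)\cap Y^+)/U}|\mathrm N\xi|^{-s},
 \qquad \log X_\sigma(\fc)=-Z'(0).
\]
If $e=2$, then $Z(s)=\zeta_\ff(s,\fc)$. If $e=1$, then $Z(s)=\zeta_\ff(s,\fc)+\zeta_\ff(s,\fc\mathfrak s)$, where $\mathfrak s$ is the class of an element of $1+\ff$ negative only at $\sigma$.

For $e=1$ this is the invariant of \cite{yamamoto,Y}. Indeed, by the signature relations in \cite[\S1]{yamamoto}, Yamamoto's invariant has $\sum_\fc\chi(\fc)\log X_\sigma(\fc)=-2L_\ff'(0,\chi)$ if $\chi$ is even exactly at $\sigma$, and the sum vanishes for all other $\chi$. The same holds for $-Z'(0)$, since $L_\ff(s,\chi)$ vanishes to second order when $\chi$ is even at two places.

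\smallskip\noindent\emph{Linear forms.}
The lattice $\cM=\operatorname{Hom}_\Z(\fa^{-1},\fo)$ has rank $de$ and spans $\operatorname{Hom}_\R(V,k)$. Fix a norm on this $k$-vector space and put $\delta(\lambda)=\min_{t\in k}\|t\lambda-\sigma\|$. Implied constants may depend on $K$, $\fc$ and the fixed choices of Subsection~\ref{subsec:wedge}.

\smallskip\noindent\emph{Cones.}
No rational hyperplane contains $\mathbf v=(0,1,0,\dots,0)\in V$, because $\Tr(\alpha\mathbf v)=\sigma_1(\alpha)$ for $\alpha\in K$. A point $\xi$ is counted in a full-dimensional rational polyhedral cone $B$ if $\xi+t\mathbf v$ is interior to $B$ for small $t>0$. A \emph{cone function} is an integer combination of the resulting indicator functions $\one_B$. Two cone functions agreeing on a dense set agree everywhere. A totally positive $\alpha\in K$ acts on cone functions and on rational linear forms by $(\alpha b)(\xi)=b(\alpha^{-1}\xi)$.

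\section{Shintani invariants and double wedges}\label{sec:wedges}

\subsection{The wedge function}\label{subsec:wedge}

For rational linear forms $\ba=(a_0,\dots,a_r)$ on $V$, put
\[
 \Delta_j=(-1)^j\det\bigl((a_0,\dots,\widehat{a_j},\dots,a_r)|_W\bigr).
\]
Call $\ba$ \emph{generic} if its members are linearly independent and no $\Delta_j$ is zero.

\begin{definition}
The \emph{double wedge} of a generic tuple $\ba$ is
\[
 c_\ba=\varepsilon\bigl(\one_B+(-1)^r\one_{-B}\bigr),
\]
where $B=\{\Delta_ja_j>0\text{ for all }j\}$ and $\varepsilon=(-1)^r\sgn(\Delta_0\cdots\Delta_r)$.
\end{definition}

It is alternating in $\ba$, and $c_{\alpha\ba}=\alpha c_\ba$ for totally positive $\alpha$. By Cramer's rule $\kappa=\sum_j\Delta_ja_j$ vanishes on $W$. Hence $\overline B\cap W=\{0\}$. Put
\[
 P=L\cap\bigcap_i\ker a_i,\qquad
 P_j=L\cap\bigcap_{i\ne j}\ker a_i=P\oplus\Z v_j,\qquad \kappa(v_j)>0 .
\]
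Then $\sigma:\R P_j\to k$ is an isomorphism, and $\overline B=\R P+\sum_j\R_{\ge0}v_j$. If $e=1$, then $P=0$ and $B$ is simplicial. If $e=2$, then $P=\Z\gamma$, and $B$ is the union of the two simplicial cones with edges $\pm\gamma,v_0,\dots,v_r$.

The map $\Log\xi=(\log(\xi_j/|\xi_0|))_{1\le j\le r}$ on $Y^+$ embeds $U$ as a lattice in $\R^r$. Fix a $U$-invariant triangulation $\cT$ of $\R^r$ in which the vertices of each simplex lie in distinct orbits. The barycentric subdivision of a tiling by fundamental parallelotopes will do. Label the vertices $p$ by rational forms $a_p$, with $a_{up}=ua_p$, so that the tuple $\ba(\tau)$ of each $r$-simplex $\tau$ is generic. This is a nonempty Zariski open condition on finitely many forms. Let $\Sigma$ represent the positively oriented $r$-simplices modulo $U$, and put
\begin{equation}\label{eq:c}
 c=\sum_{\tau\in\Sigma}c_{\ba(\tau)} .
\end{equation}

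By Chebotarev's theorem there are infinitely many primes $\fl=(\pi)$ of prime norm $\ell$ with $\pi\equiv1\bmod\ff$ totally positive. Call $v\in L$ \emph{good} if $v\notin\fl\fa^{-1}$. We fix $\fl$ with $\ell>e\binom{r+1}2|\Sigma|$ and so large that, for each $\tau\in\Sigma$, the vectors $v_0,\dots,v_r$ (together with $\gamma$ if $e=2$) are good and independent in $\fa^{-1}/\ell\fa^{-1}$. Letting $\psi$ run over the additive characters of $\fa^{-1}/\fl\fa^{-1}$, put
\[
 \varphi=\ell\,\one_{\pi(1+L)}-\one_{1+L}=\one_{1+L}\sum_{\psi\ne1}\psi .
\]
This function is $U$-invariant. If $v$ is good and $\psi\neq1$, then $\psi(v)\ne1$.

\subsection{Comparison with a fundamental domain}

A \emph{good cone in $\Omega$} is a $d$-dimensional simplicial cone with good edges whose closure lies in $\Omega\cup\{0\}$.

\begin{proposition}\label{prop:domain}
\textup{(i)} There are integer combinations $D$ of good cones in $Y^+$, and $b_1,\dots,b_r$ of good cones in $Y$, such that
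\[
 \sum_{u\in U}uD=1\ \text{ on }Y^+,\qquad D=c+\sum_{i=1}^r(u_i-1)b_i .
\]
\textup{(ii)} If $c'$ comes from another generic labelling of $\cT$, then $c'-c=\sum_i(u_i-1)b_i'$, where each $b_i'$ is an integer combination of double wedges.
\end{proposition}

\begin{proof}
\emph{Degrees and lifts.}
Let $S$ be the unit sphere of $k$, with fundamental class $[S]$ equal to $[1]-[-1]$ or to the positively oriented circle. Identify $Y/\R_{>0}$ with $\R^r\times S$ by scaling to $|\xi_0|=1$. The product orientation is $U$-invariant. A singular $(d-1)$-chain $z$ in $Y$ has a local degree $\deg z(\xi)$ at every ray that misses $\partial z$. Cycles have degree zero, since $H_{d-1}(Y)=0$.

A \emph{carrier} on a simplicial complex assigns to each simplex $\beta$ a set $\Omega(\beta)\subset Y$, increasing with $\beta$, such that $\sigma:\Omega(\beta)\to k^\times$ is a homotopy equivalence. A \emph{lift} $f$ sends each oriented $m$-simplex $\beta$ to a singular $(m+e-1)$-chain in $\Omega(\beta)$. It is required to commute with $\partial$ and to send vertices to cycles representing $[S]$.

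We have $H_m(\Omega(\beta))=0$ for $m\ge e$. By induction on the skeleta, lifts therefore exist, and any two are chain homotopic within the carrier. For an equivariant carrier on the barycentric subdivision $\cT'$ of $\cT$, all this can be done equivariantly, because $U$ acts freely and fixes $[S]$.

For example, $\Log^{-1}(\beta)\cong\beta\times k^\times$ is a carrier on any triangulated subset of $\R^r$. Let $f^0$ be a lift for it. By induction on $\dim\beta$, the chain $f^0(\beta)$ represents the product class of $(\beta\times S,\partial\beta\times S)$. So for a positively oriented, possibly subdivided, $r$-simplex $\tau$, the degree of $f^0(\tau)$ is $1$ over the interior of $\tau$ and $0$ outside $\tau$.

\emph{A double wedge is a degree.}
Take any complex of pure dimension $r$ with generic labels. A simplex $\beta$ of its barycentric subdivision is a flag $\tau_0\subset\dots\subset\tau_m$. Define a carrier by
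\begin{equation}\label{eq:carrier}
 \Omega(\beta)=Y\cap\bigcap_{p\in\tau_0}\ker a_p\quad\text{if }\dim\tau_m<r,
 \qquad \Omega(\beta)=Y\quad\text{otherwise}.
\end{equation}
We claim that every lift satisfies
\begin{equation}\label{eq:degree}
 \deg f(\tau)=c_{\ba(\tau)}\quad\text{off the hyperplanes }\ker a_j .
\end{equation}
The left side is independent of the lift over $\tau$, since a homotopy over $\partial\tau$ stays in these hyperplanes. So it suffices to compute one lift.

In barycentric coordinates on $\partial\tau$ put
\[
 \iota_j(t)=\frac{\max t-t_j}{\sum_i(\max t-t_i)} .
\]
This is the antipodal map through the barycentre. It extends radially to a homeomorphism $\iota$ of $\tau$ of degree $(-1)^r$. Let $q_j:k\to\R P_j$ invert $\sigma$, and define
\[
 \Psi:\tau\times k^\times\to Y,\qquad \Psi(t,s)=\sum_j\iota_j(t)q_j(s).
\]
On a flag $\beta\subset\partial\tau$ we have $\iota_j=0$ for the vertices of $\tau_0$. Thus $\Psi_*f^0$ is a lift for \eqref{eq:carrier}.

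The form $\kappa$ is constant on each fibre $\sigma^{-1}(s)$. Where it is nonzero, the functions $\Delta_ja_j/\kappa$ are barycentric coordinates for the simplex $(q_0(s),\dots,q_r(s))$. This simplex is the fibre of $\sgn(\kappa)B$, and its orientation is $\sgn(\Delta_0\cdots\Delta_r\kappa^r)$. Where $\kappa=0$, the $q_j(s)$ coincide and lie in all the hyperplanes. Multiplying by the degree $(-1)^r$ of $\iota$ gives \eqref{eq:degree}.

\emph{Proof of} (ii).
Apply \eqref{eq:degree} to the boundary of an $(r+1)$-simplex. Since cycles have degree zero,
\[
 \sum_{j=0}^{r+1}(-1)^jc_{(a_0,\dots,\widehat{a_j},\dots,a_{r+1})}=0
\]
whenever all these tuples are generic. Order the vertex orbits of $\cT$, and form the prism operator
\[
 \operatorname{pr}(p_0,\dots,p_m)=\sum_j(-1)^j(a_{p_0},\dots,a_{p_j},a'_{p_j},\dots,a'_{p_m}).
\]
By passing through a third, sufficiently general labelling, we may assume that all the $(r+1)$-tuples that occur are generic. The chain $z=\sum_{\tau\in\Sigma}\tau$ is a cycle modulo $U$, so $\partial z=\sum_i(u_i-1)z_i$ for some chains $z_i$. Now
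\[
 \ba'(z)-\ba(z)=\partial\operatorname{pr}(z)+\sum_i(u_i-1)\operatorname{pr}(z_i).
\]
Taking double wedges proves (ii).

\emph{Proof of} (i).
Let $\Omega\subset Y$ be a relatively open cone in a rational subspace containing a good vector $v$. Every nonempty open subcone contains a good vector, as all of $v+\ell L$ is good. Consider the affine simplices in $\Omega$ with good vertices. On a nonempty convex open subcone they form an acyclic complex, and each of them lies in such a subcone. By Mayer--Vietoris they compute the singular homology of $\Omega$.

This applies to $Y$, to $Y^+$ and to the sets \eqref{eq:carrier}. Using only such simplices, choose on $\cT'$ an equivariant lift $f$ for \eqref{eq:carrier}, an equivariant lift $f^+$ for the constant carrier $Y^+$, and an equivariant homotopy $f^+-f=\partial\mathsf h+\mathsf h\partial$ in $Y$. Put
\[
 D=\deg f^+(z),\qquad b_i=\deg\mathsf h(z_i).
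\]
Off finitely many rational hyperplanes these are combinations of good cones, and we extend them as cone functions. By \eqref{eq:degree}, $D-c=\sum_i(u_i-1)b_i$.

Finally, $f^+$ and $f^0$ are equivariantly homotopic in $Y^+$. So $f^+(z)$ and $f^0(z)$ define homologous cycles on $Y^+/\R_{>0}U$. Their local degrees at a general point are $\sum_uuD$ and $1$. The sum is locally finite on $Y^+$, so the equality holds at every point.
\end{proof}

\subsection{Zeta functions of cones}

Let $b$ be a combination of rational simplicial cones whose closures meet $W$ only in $0$. For $\delta(\lambda)$ small and $\re s$ large, put
\[
 \zeta(s;b,\lambda)=\sum_{\xi\in1+L}b(\xi)|\lambda\xi|^{-es},\qquad
 \zeta_\fl(s;b,\lambda)=\sum_{\xi}\varphi(\xi)b(\xi)|\lambda\xi|^{-es}.
\]
If $B$ has edges $v_1,\dots,v_d\in L$, then $(1+L)\cap B$ is the disjoint union of the sets $x+\sum_i\Z_{\ge0}v_i$. Here $x$ runs over a finite subset $\cR$ of $\sum_i[0,1]v_i$. For a good cone and a linear form $y$, the series $\sum_{\xi\in B}\varphi(\xi)\exp(-y\xi)$ continues to
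\begin{equation}\label{eq:F}
 F_B(y)=\sum_{\psi\ne1}\frac{\sum_{x\in\cR}\psi(x)\exp(-yx)}{\prod_i\bigl(1-\psi(v_i)\exp(-yv_i)\bigr)} .
\end{equation}
This is regular at every real $y$. Clearing a common denominator in the formal series shows that $F$ extends linearly to combinations of good cones. Reversing one edge of $B$ changes the sign of $F_B$. It follows that $F_c=0$.

\begin{lemma}\label{lem:continuation}
The functions $\zeta$ and $\zeta_\fl$ continue meromorphically in $s$, and are analytic in $(s,\lambda)$ near $(0,\sigma)$. For a good cone $B$ in $Y$ one has $\zeta_\fl(0;\one_B,\lambda)=F_B(0)$. For a good cone in $Y^+$, the series
\[
 \sum_{\xi\in B}\varphi(\xi)|\xi_0|^{-es_0}\xi_1^{-s_1}\cdots\xi_r^{-s_r}
\]
continues to an entire function on $\C^{r+1}$.
\end{lemma}

\begin{proof}
Each series is a finite combination of sums $\sum_{n\in\Z_{\ge0}^d}z^nf(x+\sum_in_iv_i)$, where $z_i=\psi(v_i)$. The function $f$ is smooth on $\overline B\setminus\{0\}$, homogeneous of some degree $-w$, and holomorphic in the parameters. To include $\lambda$ among these, write $|\lambda\xi|^2=(\re\lambda\xi)^2+(\im\lambda\xi)^2$ and let the coefficients vary in a small complex neighbourhood.

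For a root of unity $z$, Euler--Maclaurin summation on residue classes gives
\[
 \sum_{n\ge0}z^ng(n)=\one_{z=1}\int_0^\infty g+\sum_{j<M}\beta_j(z)g^{(j)}(0)+\int_0^\infty B_{M,z}\,g^{(M)} .
\]
Here $B_{M,z}$ is bounded, and $\beta_0(z)=1/(1-z)$ if $z\ne1$. Apply this in each variable. Terms containing a remainder are holomorphic for $\re w>d-M$. If no $z_i$ is $1$, the other terms are multiples of derivatives of $f$ at $x$. This proves the last two assertions.

In general there are also integrals $\int\partial^\alpha f(x+y)\,dy$ over faces of dimension $m\ge1$. On $|y|\ge1$ expand in $x$ by Taylor's formula. Up to holomorphic terms one obtains multiples of
\[
 \frac1{w+|\beta|-m}\int_{|y|=1}\partial^\beta f(y)\,dy ,
\]
with $y$ in the face. Take $f=|\lambda\xi|^{-es}$ and $w=es$. The denominator vanishes at $s=0$ only if $|\beta|=m\ge1$, and then $\partial^\beta f$ is divisible by $s$.
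\end{proof}

\begin{proposition}\label{prop:smoothed}
The function $\Phi_\fl(\lambda)=-\zeta_\fl'(0;c,\lambda)$ is real analytic near $\sigma$ and invariant under scaling by $k^\times$. Moreover,
\[
 \Phi_\fl(\sigma)=(\ell-1)\log X_\sigma(\fc).
\]
\end{proposition}

\begin{proof}
Analyticity is part of Lemma~\ref{lem:continuation}. Invariance follows from $\zeta_\fl(0;c,\lambda)=F_c(0)=0$.

Take $D$ and $b_i$ from Proposition~\ref{prop:domain}. Let $\mathcal Z(s_0,\dots,s_r)$ be the entire function attached to $D$ by Lemma~\ref{lem:continuation}. On the diagonal,
\begin{equation}\label{eq:diagonal}
 \mathcal Z(s,\dots,s)=(\ell^{1-s}-1)\,\mathrm N(\fa)^sZ(s).
\end{equation}
On the first axis,
\[
 \mathcal Z(s,0,\dots,0)=\zeta_\fl(s;c,\sigma)+\sum_i\bigl(|\sigma u_i|^{-es}-1\bigr)\zeta_\fl(s;b_i,\sigma).
\]
Hence $\mathcal Z(0)=0$, so that $Z(0)=0$, and
\[
 \partial_0\mathcal Z(0)=-\Phi_\fl(\sigma)-\sum_iF_{b_i}(0)\,e\log|\sigma u_i| .
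\]

Fix $j\ge1$ and put $g_i(t)=F_{b_i}(t\sigma_j)$, a smooth function on $[0,\infty)$. It decays exponentially. Indeed, a term of \eqref{eq:F} is $O(\exp(-t\sigma_jx'))$, where $x'=x-\sum_{\sigma_jv_l<0}v_l$. We have $\sigma_jx'\ge0$, and $x'\neq0$ because $x\notin L$.

Since $F_c=0$, we have $F_D(t\sigma_j)=\sum_i\bigl(g_i(\sigma_j(u_i)t)-g_i(t)\bigr)$. By the Mellin transform, the restriction of $\mathcal Z$ to the $s_j$-axis is
\[
 \sum_i\frac{\sigma_j(u_i)^{-s}-1}{\Gamma(s)}\int_0^\infty g_i(t)\,t^{s-1}\,dt .
\]
Thus $\partial_j\mathcal Z(0)=-\sum_iF_{b_i}(0)\log\sigma_j(u_i)$. When the $r+1$ partial derivatives are added, the terms $F_{b_i}(0)$ cancel, because $\mathrm N(u_i)=1$. By \eqref{eq:diagonal} we obtain $(\ell-1)Z'(0)=-\Phi_\fl(\sigma)$.
\end{proof}

\section{Cyclic products}\label{sec:cyclic}

\subsection{Finite products and their exponents}

For a lattice $\Lambda\subset k$ and $z\in k\setminus\Lambda$, define $\fg(z,\Lambda)$ by $\fg(tz,t\Lambda)=\fg(z,\Lambda)$ and
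\[
 \fg(z,\Z)=|1-\ee(z)|,\qquad
 \fg(z,\Z\omega+\Z)=|q|^{y^2-y+1/6}\bigl|(\ee(z);q)_\infty(q\ee(-z);q)_\infty\bigr|^2 .
\]
In the second formula $\im\omega>0$, $q=\ee(\omega)$, $y=\im z/\im\omega$, and $(w;q)_\infty=\prod_{n\ge0}(1-wq^n)$. Lerch's formula and Kronecker's second limit formula state that
\[
 \log\fg(z,\Lambda)=-\frac d{ds}\Big|_{s=0}\sum_{\mu\in z+\Lambda}|\mu|^{-es}.
\]
For $\Lambda\subset\fo$ and $z\in\fo\setminus\Lambda$ the value is algebraic; for $e=2$ this is complex multiplication. See \cite{stark,kl}.

If $\nu:\fo\to\Q$ is $\Lambda$-periodic and $\nu(0)=0$, let $\Pi(\nu)$ be the product in \eqref{eq:block}. Then
\begin{equation}\label{eq:Pi}
 \log\Pi(\nu)=-\frac d{ds}\Big|_{s=0}\sum_{\mu\ne0}\nu(\mu)|\mu|^{-es}.
\end{equation}
In particular $\Pi(\nu)$ is independent of $\Lambda$, and $\Pi(\nu+\nu')=\Pi(\nu)\Pi(\nu')$.

To find the exponents, fix a generic $\ba$ and let $\lambda\in\cM$ have small $\delta(\lambda)$. Let $h:k\to\R$ be the real linear form with $h(\lambda P)=0$ and $h(\lambda v_0)=1$. The composite $h\lambda$ is continuous in $\lambda$, is unchanged by scaling, and equals $\kappa/\kappa(v_0)$ at $\lambda=\sigma$. Therefore $h\lambda$ is bounded, $h(\lambda v_j)>0$, and
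\begin{equation}\label{eq:sizes}
 h(\lambda v_j)\asymp1,\qquad \|h\|\asymp\|\lambda\|^{-1},\qquad [\fo:\lambda P_j]\asymp\|\lambda\|^e .
\end{equation}
Each wall is counted in exactly one of $B$ and $-B$. So there is a finite set $\cR$ such that, with unique representations,
\[
 (1+L)\cap B=\cR+P+\sum_j\Z_{\ge0}v_j,\qquad (1+L)\cap(-B)=\cR+P+\sum_j\Z_{<0}v_j .
\]
The next lemma is a form of Sylvester's decomposition of a partition function into waves. The character $\psi$ may be trivial.

\begin{lemma}\label{lem:waves}
For a unitary character $\chi$ of $\fo$ put $\theta=\psi\cdot(\chi\circ\lambda)$ and
\[
 R_\chi(t)=\frac{\sum_{x\in\cR}\theta(x)\exp(-th\lambda x)}{\prod_{j=0}^r\bigl(1-\theta(v_j)\exp(-th\lambda v_j)\bigr)} .
\]
Then, for every $\mu\in\fo$,
\begin{equation}\label{eq:waves}
 \sum_{\substack{\xi\in1+L\\ \lambda\xi=\mu}}\psi(\xi)c_\ba(\xi)
 =\frac{\varepsilon}{[\fo:\lambda P_0]}\sum_\chi\overline\chi(\mu)\Res_{t=0}\ \exp(th\mu)R_\chi(t).
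\end{equation}
The sum is over the finitely many $\chi$ for which $\theta$ is trivial on some $P_j$. The order of the pole is at most the number of such $j$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of $\chi$ with $\theta|_P=1$. It is a coset of the dual of the rank one group $\fo/\lambda P$. So it is a finite union of circles, the orbits of the flow $\chi\mapsto\chi\exp(-iyh)$. The map $\chi\mapsto\theta(v_0)$ covers the unit circle $[\fo:\lambda P_0]$ times at unit speed. Hence $\Xi$ has length $2\pi[\fo:\lambda P_0]$.

For $\re t>0$, expansion of the denominator writes $R_\chi(t)$ as the sum of $\theta(\xi)\exp(-th\lambda\xi)$ over $((1+L)\cap B)/P$. For $\re t<0$ it gives $(-1)^{r+1}$ times the corresponding sum for $-B$. Put $H_\chi(t)=\overline\chi(\mu)\exp(th\mu)R_\chi(t)$. By orthogonality, the left side of \eqref{eq:waves} is $\varepsilon$ times the mean of $H_\chi(1)-H_\chi(-1)$ over $\Xi$. The flow replaces $t$ by $t+iy$, and all poles lie on $\re t=0$. The residue theorem on each cylinder gives the formula.
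\end{proof}

Taking $\psi=1$ and summing over $\Sigma$ shows that the signed count
\[
 n_\lambda(\mu)=\sum_{\xi\in1+L,\ \lambda\xi=\mu}c(\xi)
\]
is a quasi-polynomial on all of $\fo$. That is, it agrees with a polynomial in $\re\mu,\im\mu$ on each class modulo some lattice. These polynomials have rational coefficients, since $n_\lambda$ takes integer values. Also $n_\lambda(0)=0$, because $\ker\lambda$ meets each closed wedge only in $0\notin1+L$.

\begin{definition}\label{def:C}
Let $\nu_\lambda(\mu)$ be the constant term of the polynomial representing $n_\lambda$ on the class of $\mu$. The \emph{cyclic product} is $C(\lambda)=\Pi(\nu_\lambda)$. We also put
\begin{equation}\label{eq:I}
 I(\lambda)=\max_{\tau\in\Sigma}\ \max_{i\ne j}\ [\fo:\lambda(P_i+P_j)].
\end{equation}
\end{definition}

Assign each character occurring in $\nu_\lambda$ to the first lattice $\lambda P_j$ on which it is trivial. This rule is Galois invariant, so it splits $\nu_\lambda$ into $\Q$-valued functions with periods $\lambda P_j$. Subtracting from each its value at $0$ does not change their sum. Thus $C(\lambda)$ consists of at most $(r+1)|\Sigma|$ blocks \eqref{eq:block}.

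For example, let $e=1$ and $m_j=\lambda v_j>0$. Then $I(\lambda)$ is the largest $\gcd(m_i,m_j)$. The simple poles in \eqref{eq:waves} contribute to $\nu_\lambda(\mu)$ the Fourier--Dedekind sums
\[
 \frac{\varepsilon}{m_j}\sum_{z}z^{-\mu}\,\frac{\sum_{x\in\cR}z^{\lambda x}}{\prod_{i\ne j}(1-z^{m_i})},
\]
taken over the $m_j$-th roots of unity at which the denominator is nonzero.

\subsection{The zeta function at an integral form}

\begin{lemma}\label{lem:kronecker}
Let $\chi$ be a character of $\fo$ of order at most $I$, and $p$ a homogeneous polynomial of degree $j$ on the real vector space $k$. The series $\sum_{\mu\ne0}\chi(\mu)p(\mu)|\mu|^{-es}$ continues to $s=0$ with value $-p(0)$. If $j\ge1$, its derivative there is $O_j(\|p\|I^{j+e})$.
\end{lemma}

\begin{proof}
Normalize $\|p\|=1$ and put $\Theta(t)=\sum_\mu\chi(\mu)p(\mu)\exp(-t|\mu|^2)$. The series times $\Gamma(es/2)$ equals $\int_0^\infty(\Theta(t)-p(0))t^{es/2}\,dt/t$. The part $t\ge1$ is entire and is $O(1)$ at $s=0$. Poisson summation gives
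\[
 \Theta(t)=t^{-(j+e)/2}\sum_\eta f(\eta/\sqrt t),
\]
where $f$ is a Schwartz function and $\eta$ runs over a coset of order at most $I$ of the dual lattice.

On $(0,1]$, the constant $-p(0)$ contributes $-2p(0)/(es)$. A term $\eta=0$ contributes $2f(0)/(es-j-e)$. The remaining terms give an entire function. For $j\ge1$ its value at $s=0$ is $\ll\sum_{\eta\ne0}|\eta|^{-j-e}\ll I^{j+e}$.
\end{proof}

\begin{theorem}\label{thm:boundary}
For every generic $\ba$ one has $\zeta(0;c_\ba,\lambda)=0$ for $\lambda$ near $\sigma$. The real analytic function $\Phi(\lambda)=-\zeta'(0;c,\lambda)$ is invariant under scaling. For $\lambda\in\cM$ with $\delta(\lambda)$ small,
\[
 \Phi(\lambda)=\log C(\lambda)+O\bigl(I(\lambda)^{d+1}\|\lambda\|^{-e-1}\bigr).
\]
\end{theorem}

\begin{proof}
For $\lambda\in\cM$, group the series $\zeta(s;c_\ba,\lambda)$ according to $\mu=\lambda\xi$. By Lemmas~\ref{lem:waves} and~\ref{lem:kronecker}, its value at $s=0$ is minus the count \eqref{eq:waves} at $\mu=0$, which is zero. The rational multiples of these forms are dense near $\sigma$. So Lemma~\ref{lem:continuation} gives the first assertion, and invariance under scaling follows.

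By \eqref{eq:Pi}, the constant terms in \eqref{eq:waves} contribute exactly $\log C(\lambda)$ to $\Phi(\lambda)$. A nonconstant term requires a multiple pole, hence a character $\chi$ trivial on some $\lambda(P_i+P_j)$. Write $I=I(\lambda)$. There are $O(I)$ such characters, each of order at most $I$.

For such $\chi$, each $\theta(v_l)$ is either $1$ or at distance at least $4/I$ from $1$. Take the circle $|t|=\rho/I$, with $\rho>0$ a small constant. By \eqref{eq:sizes}, it encloses no pole of $R_\chi$ other than $0$, and on it $R_\chi\ll I^{r+1}$. By Cauchy's formula the coefficient of $(h\mu)^j$ in the residue is $O(I^{r-j})$. Lemma~\ref{lem:kronecker} and \eqref{eq:sizes} bound the total contribution by a constant times
\[
 I\sum_{j=1}^r\|\lambda\|^{-e-j}I^{r-j}I^{j+e}\ll I^{d+1}\|\lambda\|^{-e-1}.\qedhere
\]
\end{proof}

\subsection{The real quadratic case}

Let $d=2$. After scaling by a totally positive number, the coset $1+L$ becomes $x\omega+y+\Z\omega+\Z$, with $0<\omega'<1<\omega$ and $0<x\le1$, as in \cite{Y}. Let $u<1$ generate $U$, so that $G(\omega,1)^{\mathsf t}=u(\omega,1)^{\mathsf t}$. For a reduced fraction $m/n$ near $\sigma(\omega)$ put $(M,p)^{\mathsf t}=G(m,n)^{\mathsf t}$. By \cite[proof of Proposition~3.9]{Y},
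\[
 C_G(m,n;x,y)=\frac{E(m,n)}{E(M,p)},\qquad
 E(m,n)=\prod_{j=0}^{n-1}\bigl|1-\ee((j+x)\tfrac mn+y)\bigr|^{(j+x)/n},
\]
where a vanishing absolute value is replaced by $1/n$.

Let $a(\xi)$ be the coefficient of $\omega$ in $\xi$. For $r=1$ we have $c_{(a_0,a_1)}=\one_{a_0>0}-\one_{a_1>0}$ if both $a_j(\mathbf v)$ are positive. So \eqref{eq:c} telescopes. For either embedding we may therefore choose the labels so that $c=\one_{ua>0}-\one_{a>0}$.

\begin{proposition}\label{prop:quadratic}
With this choice, $C(\lambda)=C_G(m,n;x,y)$ whenever $\lambda(\omega)/\lambda(1)=m/n$.
\end{proposition}

\begin{proof}
Since $\nu_\lambda(0)=0$, rescaling $\mu$ does not change \eqref{eq:Pi}. So we may take $\lambda(\omega)=m$ and $\lambda(1)=n$. The fibre through $\xi$ is $\xi+\Z(n\omega-m)$. Along it, $a$ and $ua$ increase in steps of $n$ and $p$. At the first embedding the count is therefore
\[
 \lceil a(u^{-1}\xi)/p\rceil-\lceil a(\xi)/n\rceil .
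\]
The form $a(u^{-1}\xi)/p-a(\xi)/n$ is a multiple of $\mu=\lambda\xi$. Writing $\langle\cdot\rangle$ for the fractional part in $(0,1]$, we obtain
\[
 \nu_\lambda(\mu)=\langle a(\xi)/n\rangle-\langle a(u^{-1}\xi)/p\rangle .
\]
The first term equals $(j+x)/n$ on the class $\mu\equiv(j+x)m+yn\bmod n$. In \eqref{eq:Pi} this weight multiplies $\log|1-\ee(\mu/n)|$, or $\log(2\pi/n)$ if the class is zero. The second term is the same expression for $(M,p)$. The factors $2\pi$ cancel because $\nu_\lambda(0)=0$.

At the second embedding the fractional parts lie in $[0,1)$. This only replaces $x=1$ by $x=0$, which leaves $C_G$ unchanged \cite[Proposition~3.10]{Y}.
\end{proof}

For $d=2$ the lattice $P_0+P_1$ has finite index in $\fa^{-1}$, so $I(\lambda)$ is bounded for primitive $\lambda$. The error in \eqref{eq:main} then becomes $O(|m/n-\sigma(\omega)|+n^{-2})$, as in \cite{Y}.

\section{Shintani invariants and cyclic products}\label{sec:main}

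\subsection{Removing the auxiliary prime}

\begin{proposition}\label{prop:value}
One has $\Phi(\sigma)=\log X_\sigma(\fc)$.
\end{proposition}

\begin{proof}
The function $c'=\pi^{-1}c$ comes from the generic labelling $\pi^{-1}a_p$. By the definition of $\varphi$,
\[
 \zeta_\fl(s;c,\sigma)=\ell\,|\sigma\pi|^{-es}\zeta(s;c',\sigma)-\zeta(s;c,\sigma).
\]
Proposition~\ref{prop:domain}(ii) gives
\[
 \zeta(s;c',\sigma)-\zeta(s;c,\sigma)=\sum_i\bigl(|\sigma u_i|^{-es}-1\bigr)\zeta(s;b_i',\sigma).
\]
All the zeta functions in this last identity vanish at $0$, by Theorem~\ref{thm:boundary}. So its right side is $O(s^2)$, and $\Phi_\fl(\sigma)=(\ell-1)\Phi(\sigma)$. Now apply Proposition~\ref{prop:smoothed}.
\end{proof}

\subsection{The approximating forms}

Since $K$ has a real place, $K'=K\otimes_\Z\fo$ is a field. Its $d$ embeddings $\rho:K'\to k$ over $\fo$ correspond bijectively to its archimedean places. Their restrictions to $K$ form a $k$-basis of $\operatorname{Hom}_\R(V,k)$, and one of them is $\sigma$. The trace forms
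\[
 \lambda_\beta=\sum_\rho\rho(\beta)\rho\qquad(\beta\in K')
\]
identify $\cM$ with a lattice in $K'$, stable under the order $\mathcal O_K\otimes\fo$. By Dirichlet's theorem, for every $N\ge1$ this order has a unit $\eta$ with
\[
 |\sigma\eta|\asymp N,\qquad |\rho\eta|\asymp N^{-1/(d-1)}\quad(\rho\ne\sigma).
\]
For $\beta\neq0$ in any fixed finite subset of $\cM$ we obtain
\begin{equation}\label{eq:approx}
 \|\lambda_{\eta\beta}\|\asymp N,\qquad \delta(\lambda_{\eta\beta})\ll N^{-d/(d-1)}.
\end{equation}
It remains to keep $I(\lambda_{\eta\beta})$ small.

\begin{lemma}\label{lem:gcd}
For each $\epsilon>0$ there is a finite set $\mathcal B\subset\cM\setminus\{0\}$, independent of $N$, such that $\min_{\beta\in\mathcal B}I(\lambda_{\eta\beta})\ll_\epsilon N^\epsilon$.
\end{lemma}

\begin{proof}
Identify $\cM$ with $\Z^m$, $m=de$. For $\tau\in\Sigma$ let $p_j(\beta)$ be the determinant of $\lambda_{\eta\beta}:P_j\to\fo$. It is an integral form of degree $e\le2$ with coefficients $O(N^e)$. Its content is independent of $\eta$, as $\eta$ acts by an element of $\mathrm{GL}_m(\Z)$. The forms $p_i,p_j$ with $i\ne j$ are irreducible and not proportional, hence coprime over $\Q$. The index in \eqref{eq:I} divides both $p_i(\beta)$ and $p_j(\beta)$.

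Put $y(t)=(t,t^3,\dots,t^{3^{m-1}})$. The map $(b,t)\mapsto(b+y(t),t)$ is a polynomial automorphism. Hence $p_i(b+y(t))$ and $p_j(b+y(t))$ are coprime in $\Q[b,t]$, and both have positive degree in $t$. Their resultant in $t$ is a nonzero polynomial in $b$, of bounded degree and with coefficients $N^{O(1)}$. A box of bounded size therefore contains an integer point $b$ at which none of these resultants vanishes. Fix such a $b$.

Consider one triple $(\tau,i,j)$, and let $R\ll N^{O(1)}$ be the value of its resultant. For every integer $t$, the number
\[
 g(t)=\gcd\bigl(p_i(b+y(t)),p_j(b+y(t))\bigr)
\]
divides $R$. In particular $b+y(t)\ne0$. The substitution $y(t)$ sends distinct monomials of degree at most two to distinct powers of $t$. So $p_i(b+y(t))\in\Z[t]$ has the same content as $p_i$, and degree at most $n=3^m$.

Fix $T>n$. By Vandermonde's determinant, the gcd of any $n+1$ of the values of this polynomial at $t=1,\dots,T$ divides a positive integer $Q_T$ independent of $N$. At each prime, then, at most $n$ of the $g(t)$ have larger valuation than $Q_T$. Therefore
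\[
 g(1)\cdots g(T)\ \text{ divides }\ R^nQ_T^{\,T}.
\]
Multiplying over all triples gives $\prod_{t\le T}I(\lambda_{\eta(b+y(t))})\ll_TN^{A}$, with $A$ independent of $T$. Take $T>A/\epsilon$, and let $\mathcal B$ consist of the nonzero points $b+y(t)$ with $b$ in the box and $1\le t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\Phi$ is analytic near $\sigma$ and invariant under scaling. Hence $\Phi(\lambda)=\Phi(\sigma)+O(\delta(\lambda))$. Theorem~\ref{thm:boundary} and Proposition~\ref{prop:value} now give \eqref{eq:main}.

If $d=2$, put $\lambda_N=\lambda_{\eta\beta}$ for a fixed primitive $\beta$. Then $I(\lambda_N)$ is bounded. If $d\ge3$, apply Lemma~\ref{lem:gcd} with $\epsilon=1/(2d+2)$, and let $\lambda_N=\lambda_{\eta\beta}$ attain the minimum. The second error term is then $O(N^{-3/2})$, and $3/2\ge d/(d-1)$. In both cases \eqref{eq:approx} completes the proof.
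\end{proof}

\begin{remark}\label{rem:optimal}
For $0\ne\beta\in\cM$ the product $\prod_\rho|\rho\beta|$ is bounded below. When $\delta(\lambda_\beta)$ is small, this product is $\ll\|\lambda_\beta\|^d\delta(\lambda_\beta)^{d-1}$. Hence $\delta(\lambda)\gg\|\lambda\|^{-d/(d-1)}$ for every nonzero $\lambda\in\cM$.
\end{remark}

\section{Convergence of arbitrary order}\label{sec:order}

\subsection{An exact formula}

The second error term in \eqref{eq:main} came from multiple poles. After smoothing, a congruence condition excludes them. Put
\[
 n_{\fl,\lambda}(\mu)=\sum_{\lambda\xi=\mu}\varphi(\xi)c(\xi)\in\Z .
\]

\begin{proposition}\label{prop:exact}
There is a class $\lambda_*+\ell\cM$ such that $n_{\fl,\lambda}$ is periodic for every $\lambda$ in it with $\delta(\lambda)$ small. For these $\lambda$, the product
\begin{equation}\label{eq:Cl}
 C_\fl(\lambda)=\Pi(n_{\fl,\lambda})
\end{equation}
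satisfies $\log C_\fl(\lambda)=\Phi_\fl(\lambda)$.
\end{proposition}

\begin{proof}
For $\tau\in\Sigma$ and $i\ne j$, consider the map
\[
 (P_i+P_j)\otimes\mathbb F_\ell\longrightarrow\fo/\ell\fo\ \oplus\ \fa^{-1}/\fl\fa^{-1},\qquad w\longmapsto(\lambda w,w),
\]
between spaces of dimension $e+1$. By the choice of $\fl$, its determinant is a nonzero polynomial of degree $e$ on $\cM/\ell\cM$. The product of all these determinants has degree less than $\ell$. It is therefore nonzero at some point $\lambda_*$.

Let $\lambda\equiv\lambda_*$. Since $P_i+P_j$ has rank $e+1$, it has a primitive vector $w$ with $\lambda w=0$. The map above is injective, so $w$ is good. In Lemma~\ref{lem:waves} with $\psi\ne1$ we then have $\theta(w)=\psi(w)\ne1$. Thus $\theta$ is never trivial on both $P_i$ and $P_j$, and all poles are simple. Summing \eqref{eq:waves} over $\psi\ne1$ and over $\Sigma$ shows that $n_{\fl,\lambda}$ is periodic. It vanishes at $0$, so \eqref{eq:Pi} applies.
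\end{proof}

Each character occurring in $n_{\fl,\lambda}$ is trivial on some $\ell\lambda P_j$. So $C_\fl(\lambda)$, like $C(\lambda)$, can also be written as a bounded number of blocks \eqref{eq:block} with rational exponents.

\subsection{Interpolation}

We now have finite formulas for an analytic function on a whole grid, and can use Lagrange interpolation. Fix $y_0\in\R^m$ and a class $b+q\Z^m$. Given $N$, choose $y\in\Q^m$ within $\exp(-N)$ of $y_0$. Write $Ny=b_N+qt$, with $b_N\in b+q\Z^m$ and $t\in[0,1)^m$. For $j\in\{0,\dots,J-1\}^m$ put
\begin{equation}\label{eq:weights}
 w_j=\prod_{l=1}^m\ \prod_{\substack{0\le i<J\\ i\ne j_l}}\frac{t_l-i}{j_l-i}\in\Q .
\end{equation}

\begin{lemma}\label{lem:interpolation}
Let $\Psi$ be real analytic near $y_0$. For every sufficiently large constant $A$ and all integers $N,J$ with $1\le J\le N/A$,
\[
 \Bigl|\Psi(y_0)-\sum_jw_j\Psi\Bigl(\frac{b_N+qj}N\Bigr)\Bigr|\le(AJ/N)^J .
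\]
\end{lemma}

\begin{proof}
Put $f(x)=\Psi((b_N+qx)/N)$ on $[0,J]^m$. For large $A$ the arguments lie in a fixed small neighbourhood of $y_0$. Cauchy's estimates give $|\partial_l^Jf|\le J!\,(A_1/N)^J$, with $A_1$ depending only on $\Psi$ and $q$.

Since $\prod_{i<J}|t_l-i|\le J!$, interpolation in one variable has error at most $(A_1J/N)^J$. The one-variable weights are bounded in absolute value by $\binom{J-1}{j_l}$, so their absolute values sum to at most $2^J$. Interpolating one variable at a time gives
\[
 \Bigl|f(t)-\sum_jw_jf(j)\Bigr|\le m\,2^{mJ}(A_1J/N)^J .
\]
Finally $f(t)=\Psi(y)=\Psi(y_0)+O(\exp(-N))$, and $\exp(-N)\le(J/N)^J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The first assertion follows from Propositions~\ref{prop:smoothed} and~\ref{prop:exact}. For the second, identify $\cM$ with $\Z^{de}$. Apply Lemma~\ref{lem:interpolation} with $\Psi=\Phi_\fl/(\ell-1)$, $y_0=\sigma$, $b=\lambda_*$ and $q=\ell$. Put $\lambda_{N,j}=b_N+\ell j$. For large $A$ the forms $\lambda_{N,j}/N$ are close to $\sigma$. Hence $\|\lambda_{N,j}\|\asymp N$ and
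\[
 \Phi_\fl(\lambda_{N,j}/N)=\Phi_\fl(\lambda_{N,j})=\log C_\fl(\lambda_{N,j}).\qedhere
\]
\end{proof}

In degree two no smoothing is needed, and one variable suffices.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
We use \cite[Theorems~2.7 and~3.6, Lemma~3.8]{Y}. They show that the logarithm $\Psi_0$ of the modulus of Kopp's cocycle is real analytic near $\sigma(\omega)$, with value $\log X_\sigma(\fc)$ there. They also show that $\Psi_0(m/n)=\log C_G(m,n;x,y)$ at every nearby reduced fraction with $xm+yn\in\Z$.

Let $q\ge2$ be a common denominator of $x$ and $y$. Choose $T\in\mathrm{SL}_2(\Z)$ whose first column is annihilated by the row $(x,y)$. Rounding $N$ up to a power of $q$ only strengthens the estimate, so assume that $N$ is such a power, $N\ge q$. Apply Lemma~\ref{lem:interpolation} in one variable to $\Psi=\Psi_0\circ T$, with $y_0=T^{-1}\sigma(\omega)$ and $b=1$. Here $T$ acts by fractional linear transformations. Put
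\[
 \binom{m_j}{n_j}=\pm T\binom{b_N+qj}{N},\qquad n_j>0 .
\]
These columns are primitive, because $b_N+qj\equiv1\bmod q$. They satisfy $n_j\asymp N$. Since $q\mid N$, they also satisfy $xm_j+yn_j\in\Z$. Hence $\Psi((b_N+qj)/N)=\log C_G(m_j,n_j;x,y)$, and the lemma gives the estimate with the weights \eqref{eq:weights}.
\end{proof}

\end{document}
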